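\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\block}{\texttt{block}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\vars}{\mathit{vars}}
\newcommand{\dom}{\mathit{dom}}

\title{A Short Proof of Termination for Well Fed\\
Logic Programs with \block\ Declarations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main termination theorem of
Smaus, Hill and King: a well fed logic program with \block\ declarations
terminates under left-based execution if the corresponding reordered
program terminates under left-to-right execution. The proof has three
ingredients: a preliminary instantiation of the clause reduces each
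resolution step to two matchings; the first atom of a query can be removed
from a derivation while all other steps are kept; and the first atom with
infinitely many descendants is never robust. The argument needs less than
the original hypothesis. It also gives the same authors' theorem on
non-speculative programs in a few lines.
\end{abstract}

\section{Introduction}

In a logic program with delay declarations, a call is suspended until
certain of its arguments are instantiated. A consumer of data can then be
written to the left of its producer, and the two run as coroutines. Since
most techniques for proving termination assume left-to-right execution,
one would like to apply them to a reordered program, in which producers
come first, and transfer the conclusion to the program as written.

Smaus, Hill and King~\cite[Subsec.~5.2]{SHK} justified this transfer for
\emph{well fed} programs. In these, an atom may be written ahead of its
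producers only if it is \emph{robust}, meaning that a correctly typed call
terminates however it is scheduled. Their proof rests on eleven auxiliary
statements, on two persistence lemmas of Apt and Luitjes~\cite{AL}, and on
the Switching Lemma~\cite{Lloyd}. In this paper we derive the theorem from
the definitions by way of three lemmas. Each accounts for one
simplification.

(a) The most laborious part of the original proof is a unification in three
stages, with ten intermediate assertions. It is needed because, in output
positions, bindings can go from the call to the clause as well as the other
way. We first copy the relevant function symbols into the clause. Two plain
matchings remain, and the resolvent can be written down explicitly.

(b) From this explicit form we obtain one operation on derivations: removing
the first atom. It does the work of both switching arguments of the original
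proof.

(c) We follow a single atom in each query of an infinite derivation, the
first one with infinitely many descendants. It cannot be robust, so it stands
to the right of its producers, so it is selected only when it has become
first. This yields an infinite left-to-right derivation.

The original theorem also requires robustness of every predicate on which a
misplaced atom depends. Our proof has no use for this requirement.

Section~\ref{prelims} fixes the terminology. Section~\ref{conditions} recalls
the conditions on programs and treats (a) and (b). Section~\ref{speculative}
deduces the theorem on non-speculative programs. Section~\ref{wellfed} treats
(c) and proves the main theorem; it does not depend on Sec.~\ref{speculative}.
Section~\ref{related} credits earlier work, and Sec.~\ref{discussion}
comments on the hypotheses. The calculation for (a) is in the Appendix.

\section{Basic Concepts and Notations}\label{prelims}

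\subsection{Terms and Derivations}

The setting is that of~\cite{SHK}. We write $\vars(o)$ for the variables of
an object $o$, and call $o$ \textbf{linear} if none of them occurs twice. A
term is \textbf{flat} if it is a variable or a function symbol applied to
zero or more distinct variables. A term \textbf{fills} a position if it is
the entire argument there. A variable \textbf{occurs in} a substitution
$\sigma$ if it belongs to $\dom(\sigma)$, or to $\vars(x\sigma)$ for some
$x\in\dom(\sigma)$.

A \textbf{query} is a finite sequence of atoms. Let $F,a,H$ be a query and
$h\leftarrow D$ a clause renamed apart from it. If $a$ and $h$ have a most
general unifier (MGU) $\mu$, then \textbf{selecting} $a$ gives the
\textbf{resolvent} $(F,D,H)\mu$. This is the most general of the queries
$(F,D,H)\delta$ with $a\delta=h\delta$. Resolvents are taken up to renaming,
which affects none of the notions below. A \textbf{derivation}
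$Q_0;Q_1;\dots$ is a sequence of such steps. The prefix \textbf{LD} indicates
that $F$ is empty in each step. A program may have infinitely many clauses,
and built-ins are regarded as defined by clauses.

An occurrence of an atom keeps its identity when it is instantiated. It
therefore lasts from query to query until it is selected and replaced by its
\textbf{children}, the atoms of the clause body. The \textbf{descendants} of
an atom are the atom itself, its children, their children, and so on, and it
is an \textbf{ancestor} of each of them. With this convention, an atom that
is never selected has exactly one descendant.

\subsection{Modes and Types}

Each argument position of a predicate is an \textbf{input} or an
\textbf{output} position. In $p(\vect s,\vect t)$, the vector $\vect s$ holds
the inputs and $\vect t$ the outputs. Each position also has a \textbf{type},
a non-empty set of terms closed under instantiation. A
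\textbf{non-variable type} is one that has no variable as an element. A term
in a position is \textbf{correctly typed} if it belongs to the type of the
position, and \textbf{type-consistent} if one of its instances does.

\subsection{\block\ Declarations and Left-based Derivations}

A \block\ declaration for $p$ lists sets of argument positions. An atom with
predicate $p$ is \textbf{selectable} unless all positions in one of these
sets are filled with variables. Hence every instance of a selectable atom is
selectable. A derivation is \textbf{delay-respecting} if it selects only
selectable atoms.

\begin{definition}[left-based]
Let $Q_0;Q_1;\dots$ be delay-respecting. An atom of $Q_i$ is
\textbf{waiting} if, for some $j\le i$, its ancestor in $Q_j$ lies in a
prefix of $Q_j$ that has no selectable atom. The derivation is
\textbf{left-based} if every selected atom that is not waiting is the
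leftmost selectable atom of its query.
\end{definition}

\section{Correctness Conditions and Derivation Steps}\label{conditions}

\subsection{Permutation Robustly Typed Programs}

Given a program, an input position is \textbf{bound} if some clause head has
a non-variable term there. An output position is \textbf{bound} if some body
atom has a non-variable term there. The other positions are \textbf{free}.
Bound positions are required to have non-variable types.

\begin{definition}[robustly typed]
Arrange the arguments of a clause
$p(\vect t_0,\vect s_{n+1})\leftarrow
p_1(\vect s_1,\vect t_1),\dots,p_n(\vect s_n,\vect t_n)$ in the sequence
\[
\vect t_0,\ \vect s_1,\vect t_1,\ \dots,\ \vect s_n,\vect t_n,\ \vect s_{n+1}.
\]
The clause is \textbf{robustly typed} if the following hold.
\begin{itemize}
\item[(R1)] Each occurrence of a variable in a vector $\vect t_i$ is the
first occurrence of that variable in the sequence.
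\item[(R2)] For all $i$ and $\sigma$, if $\vect t_j\sigma$ is correctly typed
for all $j<i$, then $\vect s_i\sigma$ is correctly typed.
\item[(R3)] Each term of each $\vect t_i$ is flat and type-consistent, and is
a variable if its position is free.
\item[(R4)] A variable that fills a bound position of $\vect s_{n+1}$ also
fills a bound position of the same type in some $\vect t_i$.
\end{itemize}
For a query, omit $\vect t_0$, $\vect s_{n+1}$ and (R4). A query or program
is \textbf{permutation robustly typed} if the query, or each clause, becomes
robustly typed after reordering its (body) atoms.
\end{definition}

\noindent
In the terminology of~\cite{SHK}, (R2) says \emph{well typed}, and (R1) says
\emph{nicely moded and input-linear}. We have included input-linearity, that
is, linearity of $\vect t_0$, in the definition because both termination
theorems assume it. Observe that (R2) passes to instances.

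\begin{definition}[input selectability]
A program has \textbf{input selectability} if every atom with variables in
its free output positions satisfies:
\begin{itemize}
\item[(S1)] if it is selectable, it has non-variable terms in its bound input
positions;
\item[(S2)] if it has non-variable terms in its input positions of
non-variable type, it is selectable.
\end{itemize}
\end{definition}

\noindent
From now on, $P$ is a permutation robustly typed program with input
selectability, and $Q$ is a permutation robustly typed query over its
predicates. We fix reorderings that make them robustly typed, and call the
results the \textbf{corresponding} program $P'$ and query $Q'$.

Neither unification nor selectability depends on the order of atoms. A
delay-respecting derivation of $P\cup\{Q\}$ is therefore also one of
$P'\cup\{Q'\}$, with the atoms of each query listed differently. So each
query carries two orders, and in both of them children take the place of
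their parent. We use ``left'' for the order inherited from $P$ and $Q$, and
``first'' and ``precedes'' for the order inherited from $P'$ and $Q'$. In
proofs, queries are written in the latter order. A \textbf{run} is a
delay-respecting derivation for $P'$.

By (R2), the inputs of the first atom of a robustly typed query are correctly
typed. With (R3) and (S2) this gives:
\begin{itemize}
\item[$(*)$] The first atom of a robustly typed query is selectable, and is
by itself a robustly typed query.
\end{itemize}

\subsection{Resolution by Matching}

The next example shows how bindings from the outputs of a call to the clause
are avoided.

\begin{example}
Let the third position of \texttt{append} be its only input. Consider the
call \verb@append(As,[X|Bs],[1|L])@ and the clause
\begin{verbatim}
  append([Y|Ys],Zs,[Y|Ws]) :- append(Ys,Zs,Ws).
\end{verbatim}
Any unifier gives \texttt{Zs} a value of the form \verb@[_|_]@, so we may as
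well use
\begin{verbatim}
  append([Y|Ys],[U|Us],[Y|Ws]) :- append(Ys,[U|Us],Ws).
\end{verbatim}
This instance is still robustly typed. The input of the call is an instance
of the input of its head, and the outputs of its head are instances of the
outputs of the call.
\end{example}

\noindent
A step thus draws on finitely many \textbf{new} variables, to rename the
clause and to instantiate it in this way. We call these, together with the
output variables of the selected atom, the \textbf{private} variables of the
step.

\begin{lemma}\label{step}
Let $F,a,H$ be robustly typed, where $a=p(\vect s,\vect t)$ is selectable and
unifies with the head of a renamed clause $C$ of $P'$. There are a query $B$
and a substitution $\theta$, determined by $a$, $C$ and the choice of new
variables, such that:
\begin{enumerate}
\item The resolvent is $F,B,H\theta$. Here
$\dom(\theta)\subseteq\vars(\vect t)$, and each variable of $B$ or
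$\vect t\theta$ is new or occurs in $\vect s$.
\item If no private variable occurs in the query $\tilde F$ or in the
substitution $\gamma$, then
$\tilde F,a\gamma,H\gamma\ ;\ \tilde F,B\gamma,H\theta\gamma$ is a
delay-respecting step with the same clause.
\item The resolvent $F,B,H\theta$ is robustly typed.
\end{enumerate}
(\emph{The proof is in the Appendix.})
\end{lemma}

\noindent
We write every run of a robustly typed query in this form. The new variables
of each step are chosen outside the initial query and distinct from those of
all other steps, leaving infinitely many variables unused.

\subsection{Removing the First Atom}

We say that a run \textbf{repeats} certain steps of another run if it selects
the same atoms, possibly further instantiated, in the same order and with the
same clauses.

\begin{lemma}\label{remove}
Let $\xi$ be a run of a robustly typed query $a,H$.
\begin{enumerate}
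\item If $\xi$ selects $a$, then some LD-resolvent of $a,H$ has a run that
repeats all other steps of $\xi$. This run ends with the part of $\xi$ that
follows the selection of $a$.
\item If $\xi$ never selects $a$, then some robustly typed instance of $H$
has a run that repeats all steps of $\xi$. So does every LD-resolvent of
$a,H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=p(\vect s,\vect t)$. By Lemma~\ref{step}(1), $a$ is unchanged as long
as it is not selected. This initial part of $\xi$ therefore has the form
$a,H_0\,;\,a,H_1\,;\dots$. Take any $B$ and $\theta$ whose variables occur in
$a$ or are unused in this part. By (R1), no private variable of one of its
steps occurs in the atoms preceding the selected one, which include $a$.
Hence none occurs in $B$ or $\theta$, and Lemma~\ref{step}(2) with
$\gamma=\theta$ shows that
\begin{equation}\label{replay}
B,H_0\theta\ ;\ B,H_1\theta\ ;\ \dots
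\end{equation}
is a run repeating these steps.

For the first claim, let $a,H_k\,;\,B,H_k\theta$ be the step selecting $a$.
Then $B,H_0\theta$ is an LD-resolvent of $a,H$. Follow (\ref{replay}) up to
$B,H_k\theta$ and continue as in $\xi$.

For the second claim, let $B$ be empty. As $\vect t$ is linear and
type-consistent, there is a $\theta$ with domain $\vars(\vect t)$ such that
$\vect t\theta$ is correctly typed and has only unused variables. The outputs
of $H$ are unaffected, so $H\theta$ satisfies (R1) and (R3). It inherits (R2)
from $(a,H)\theta$ because $\vect t\theta$ is correctly typed. Thus
(\ref{replay}) is the required run. For an LD-resolvent, take instead the $B$
and $\theta$ given by $(*)$ and Lemma~\ref{step}, with new variables unused
in $\xi$.
\end{proof}

\section{Termination without Speculative Bindings}\label{speculative}

A first application is the theorem of~\cite[Subsec.~4.2]{SHK}. When $P$ has
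no bound output position, one says \textbf{simply typed} in place of robustly
typed.

\begin{definition}[non-speculative]
$P$ is \textbf{non-speculative} if it is permutation simply typed and each
simply typed atom unifies with the head of some renamed clause of $P$.
\end{definition}

\begin{theorem}[Smaus, Hill and King]\label{nonspec}
Let $P$ be non-speculative. If $P\cup\{Q\}$ has an infinite delay-respecting
derivation, then $P'\cup\{Q'\}$ has an infinite LD-derivation.
\end{theorem}

\begin{proof}
Suppose a simply typed query has an infinite run. It has an LD-resolvent, by
$(*)$ and the hypothesis on $P$. In either case of Lemma~\ref{remove}, some
LD-resolvent again has an infinite run, and it is simply typed by
Lemma~\ref{step}(3). Starting from $Q'$, we can take such LD-steps forever.
\end{proof}

\section{Termination of Left-based Derivations}\label{wellfed}

\subsection{Robust Predicates}

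\begin{definition}[robust]
A predicate $p$, and each atom with that predicate, is \textbf{robust} if no
robustly typed query $p(\vect s,\vect t)$ has an infinite run.
\end{definition}

\noindent
Every query of an infinite run contains an atom with infinitely many
descendants. We call the first such atom the \textbf{critical} atom of the
query.

\begin{lemma}\label{critical}
In an infinite run of a robustly typed query, no critical atom is robust.
\end{lemma}

\begin{proof}
By Lemma~\ref{step}(3), we may assume that the run starts with the query
$F,c,H$ in which $c$ is critical. The atoms of $F$ have finitely many
descendants in total. If $F$ is not empty, remove its first atom by
Lemma~\ref{remove}, taking the instance of the remaining query in the second
case. We obtain an infinite run of a robustly typed query in which $c$ is
still critical and this total is smaller by one. So we may assume that $F$ is
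empty.

Now $c$ is a robustly typed query by $(*)$. Its descendants form a prefix of
each query, and by Lemma~\ref{step}(1), a step selecting outside this prefix
leaves the prefix unchanged. Deleting these steps and all descendants of $H$
leaves an infinite run of $c$.
\end{proof}

\subsection{Well Fed Programs}

\begin{definition}[safe position, well fed]
An atom of $Q$, or of a clause body of $P$, is in a \textbf{safe position} if
all atoms that precede it in that query or body stand to its left. $P$ and
$Q$ are \textbf{well fed} if, for each atom that is not in a safe position,
its predicate is robust, and so is every predicate that this one calls
directly or indirectly.
\end{definition}

\noindent
The main theorem follows. The case of well fed $P$ and $Q$ is the theorem
of~\cite[Subsec.~5.2]{SHK}.

\begin{theorem}\label{main}
Suppose that $P$ and $Q$ are well fed or, more generally, that every atom of
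$Q$ and of the clause bodies of $P$ is robust or in a safe position. If all
LD-derivations of $P'\cup\{Q'\}$ are finite, then so are all left-based
derivations of $P\cup\{Q\}$.
\end{theorem}

\begin{proof}
Let $\xi=Q_0;Q_1;\dots$ be an infinite left-based derivation of
$P\cup\{Q\}$. View it as a run of $Q'$, and let $c_i$ be the critical atom of
$Q_i$. Then $c_{i+1}$ is a child of $c_i$ if $c_i$ is selected in $Q_i$, and
is $c_i$ otherwise. Each $c_i$ is eventually selected, so infinitely many
steps select the critical atom. By Lemma~\ref{critical}, each $c_i$ comes
from a safe position of $Q$ or of a clause body.

\emph{All atoms preceding $c_i$ in $Q_i$ stand to its left.} For $i=0$ this
is the definition of a safe position. An atom preceding $c_{i+1}$ in
$Q_{i+1}$ either descends from an atom preceding $c_i$ in $Q_i$, or has just
been introduced in the same clause body as $c_{i+1}$. Induction applies in
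the former case, and the safe position of $c_{i+1}$ in the latter.

In particular, the first atom of $Q_i$, which is selectable by $(*)$, is
$c_i$ or stands to its left. So $c_i$ never lies in a prefix without
selectable atoms. Since the ancestor of $c_i$ in $Q_j$ is $c_j$ for $j\le i$,
no $c_i$ is waiting. Whenever $c_i$ is selected, it is therefore the leftmost
selectable atom, and hence the first atom.

Thus $Q'$ has a run in which infinitely many steps select the first atom. If
a robustly typed query has such a run, then so does one of its LD-resolvents,
by Lemma~\ref{remove}(1), and this resolvent is robustly typed. Iterating
gives an infinite LD-derivation of $P'\cup\{Q'\}$.
\end{proof}

\begin{example}
The more general hypothesis is strictly weaker. Consider
\begin{verbatim}
  :- block p(-).     :- block q(-).
  p(X) :- q(a).      q(a).    q(b) :- q(b).      r(a).
\end{verbatim}
Let the arguments of \texttt{p} and \texttt{q} be input, that of \texttt{r}
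output, and all types $\{\mathtt a,\mathtt b\}$. The query
\texttt{p(X),r(X)} has to be reversed to satisfy (R1), so \texttt{p(X)} is
not in a safe position. Since \texttt{p} is robust, Thm.~\ref{main} applies.
The query is not well fed, because \texttt{p} calls the non-robust predicate
\texttt{q}.
\end{example}

\section{Related Work}\label{related}

The program classes and the two theorems, apart from the weaker hypothesis in
Thm.~\ref{main}, are due to \textbf{Smaus}, \textbf{Hill} and
\textbf{King}~\cite{SHK}. We have kept two of their ideas: giving correctly
typed values to outputs that are never computed, and using the selectability
of the first atom to exclude waiting. They also pick out the first atom with
infinitely many descendants, to show that an infinite derivation selects
infinitely many non-robust atoms. We follow this atom through the whole
derivation, so that nothing has to be proved about the other non-robust
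atoms. For Thm.~\ref{nonspec} they give a separate simulation argument with
two invariants, which Lemma~\ref{remove} replaces.

\textbf{Apt} and \textbf{Etalle}~\cite{AE} showed how modes and types allow
unification to be replaced by successive matchings. The technique is used
in~\cite{SHK} for simply typed programs, where calls have only variables as
outputs. Our preliminary instantiation of the clause extends it to robustly
typed programs. \textbf{Apt} and \textbf{Luitjes}~\cite{AL} proved that
nicely-modedness and well-typedness persist under resolution. The special
cases needed here are verified directly in the Appendix.

\textbf{Smaus}~\cite{Smaus} relates \block\ declarations to input-consuming
derivations. For such derivations, \textbf{Bossi}, \textbf{Etalle} and
\textbf{Rossi}~\cite{BER} prove a Left-Switching Lemma and, with
Smaus~\cite{BERS}, an Input Pushing Lemma. These are the closest precedents
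of Lemma~\ref{remove}(1) and Lemma~\ref{step}(2), respectively. They are
stated for nicely moded programs and do not supply the persistence of (R3).
A proof of Thm.~\ref{main} based on them would still need that analysis of
unification. In the Appendix, a single computation of an MGU serves both for
persistence and for moving steps.

\textbf{Pedreschi} and \textbf{Ruggieri}~\cite{PR} study programs without
failing derivations, for which termination does not depend on the selection
rule. Theorem~\ref{nonspec} is a result of the same kind.

\section{Discussion}\label{discussion}

Both termination theorems have been reduced to the removal of the first atom
from a derivation. About selectability we have used only (S1), (S2) and
closure under instantiation. The proofs therefore apply to any delay
construct with these properties. They do not require the program to be
finite.

We have made explicit two conventions that are tacit in the statement
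in~\cite{SHK} and are used in its proof. The theorem is false without either
of them.

First, safe positions refer to the same reordering that defines $P'$ and
$Q'$. Given the clause \verb@loop :- loop@ and a failing atom \texttt{fail},
the query \texttt{loop,fail} is well fed for the identity reordering and
diverges. Its reversal is also robustly typed, but fails at once.

Secondly, types are non-empty. Otherwise let the input of \texttt{b} and the
output of a failing predicate \texttt{q} have the empty type, and take the
clause \verb@b(Y) :- b(Y)@ with no delay. Then \texttt{b} is vacuously
robust, and \texttt{b(X),q(X)} diverges although \texttt{q(X),b(X)} fails.

\appendix
\section{Proof of Lemma~\ref{step}}

\noindent\textbf{Lemma~\ref{step}.}
Let $F,a,H$ be robustly typed, where $a=p(\vect s,\vect t)$ is selectable and
unifies with the head of a renamed clause $C$ of $P'$. There are a query $B$
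and a substitution $\theta$, determined by $a$, $C$ and the choice of new
variables, such that:
\begin{enumerate}
\item The resolvent is $F,B,H\theta$. Here
$\dom(\theta)\subseteq\vars(\vect t)$, and each variable of $B$ or
$\vect t\theta$ is new or occurs in $\vect s$.
\item If no private variable occurs in the query $\tilde F$ or in the
substitution $\gamma$, then
$\tilde F,a\gamma,H\gamma\ ;\ \tilde F,B\gamma,H\theta\gamma$ is a
delay-respecting step with the same clause.
\item The resolvent $F,B,H\theta$ is robustly typed.
\end{enumerate}

\begin{proof}
Write $C=p(\vect v,\vect u)\leftarrow D$.

\medskip\noindent
\textbf{Part 1} (instantiating the clause). Suppose an output position is
filled with a non-variable term $f(\vect y)$ in $\vect t$ and with a variable
$x$ in $\vect u$. Replace $x$ throughout $C$ by $f(\vect z)$, where $\vect z$
consists of further distinct new variables. For any call with outputs
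$\vect t$, every unifier with the head already gives $x$ a value of this
form. The replacement therefore does not change the resolvents for such
calls.

By (R3) the position is bound. So by (R4), $x$ fills a bound position of the
same type in $\vect v$ or among the outputs of $D$, and by (R1) it occurs
nowhere else in these. That position now holds a fresh variant of the flat,
type-consistent term $f(\vect y)$. Hence (R1), (R3) and (R4) still hold, and
(R2) passes to the instance.

Each replacement lowers the number of positions of $\vect u$ filled with
variables. We may thus assume that $\vect u$ is non-variable wherever
$\vect t$ is.

\medskip\noindent
\textbf{Part 2} (matching). By (R3) and (S1), $\vect s$ is non-variable
wherever $\vect v$ is. Both $\vect v$ and $\vect t$ are linear vectors of
flat terms, and opposing function symbols agree because $a$ unifies with the
head. So there are $\beta$ and $\theta$, with domains in $\vars(\vect v)$ and
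$\vars(\vect t)$ respectively, such that
\[
\vect v\beta=\vect s,\qquad \vect t\theta=\vect u\beta .
\]
Put $B=D\beta$. The variables of $B$ and $\vect t\theta$ are as claimed.

Let $\tilde F$ and $\gamma$ be as in (2). The atom
$a\gamma=p(\vect s\gamma,\vect t)$ is selectable, and $\vect s\gamma$ has no
private variable, by (R1). Let $\mu$ act as $\beta\gamma$ on
$\vars(\vect v)$, as $\theta\gamma$ on $\vars(\vect t)$, and as the identity
elsewhere. Then $C\mu=C\beta\gamma$, and so
\[
\vect v\mu=\vect s\gamma=\vect s\gamma\mu,\qquad
\vect t\mu=\vect u\beta\gamma=\vect u\mu .
\]
Thus $\mu$ unifies $a\gamma$ with the head. If $\delta$ is any unifier, then
$\vect v\mu\delta=\vect s\gamma\delta=\vect v\delta$, so $\mu\delta$ and
$\delta$ agree outside $\vars(\vect t)$. It follows that
$\vect t\mu\delta=\vect u\mu\delta=\vect u\delta=\vect t\delta$. Hence
$\mu\delta=\delta$, and $\mu$ is an MGU. The resolvent is
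\[
(\tilde F,D,H\gamma)\mu\ =\ \tilde F,B\gamma,H\theta\gamma .
\]
This proves (2). Since $F$ has no private variable by (R1), taking
$\tilde F=F$ and the identity for $\gamma$ proves (1).

\medskip\noindent
\textbf{Part 3} (checking the resolvent). By (R1), $\beta$ does not affect
the outputs of $D$, nor $\theta$ those of $H$. The outputs of $F,B,H\theta$
are therefore exactly those of $F$, $D$ and $H$, and (R3) holds.

An output variable of $D$ occurs in neither $F$ nor $\vect s$. An output
variable of $H$ occurs in none of $F$, $a$ and $C$, hence in neither $B$ nor
$\vect t\theta$. So no output variable acquires an earlier occurrence, and
(R1) holds.

Finally, (R2) holds for the instance $F,a\theta,H\theta$ of the query and for
the instance $C\beta=(a\theta\leftarrow B)$ of the clause. Apply any
substitution, and consider an atom of the resolvent such that the outputs of
all preceding atoms are correctly typed. If it lies in $F$, its inputs are
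correctly typed by (R2) for the query. Otherwise (R2) for the query shows
that the inputs of $a\theta$ are correctly typed. For an atom of $B$, (R2)
for the clause now gives the conclusion. For an atom of $H\theta$, (R2) for
the clause shows that the outputs of $a\theta$ are correctly typed, and (R2)
for the query gives the conclusion. This proves (3).
\end{proof}

\end{document}
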